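\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\fmark}{\ensuremath{\text{\textsc{Fmark}}}}
\newcommand{\rmark}{\ensuremath{\text{\textsc{Rmark}}}}
\newcommand{\opt}{\ensuremath{\text{\textsc{Opt}}}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Markov Paging without Knowing the Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Markov paging the requests are generated by a Markov chain on the pages, and
an algorithm is compared with the best online algorithm for that chain. Constant
competitive ratios have been known since the work of Karlin, Phillips and
Raghavan, but only for algorithms that are given the chain or have watched it
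long enough to estimate it. Without such help the best ratio known was the
worst-case $O(\log k)$, where $k$ is the size of the cache.

We show that the chain is not needed. A single randomized algorithm is within a
constant factor of the online optimum for every Markov chain and every length of
the request sequence. There is no additive term, no training period, and no
assumption of irreducibility or mixing. The algorithm uses $O(k\log n)$ bits of
memory, where $n$ is the number of pages.

If the chain changes from time to time, the same algorithm pays only $O(k)$ for
each change. We also show that the result fails in two natural extensions. For
second-order chains, and for first-order chains on weighted pages, every
algorithm that does not know the chain loses a factor of $\Omega(\log k)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Paging and the Online Optimum}

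A paging algorithm manages a cache that can hold $k$ out of $n$ pages and is
initially empty. It receives a sequence of requests for pages. A request for a
page that is not in the cache is a \emph{fault}, and the page must then be
loaded. Pages are loaded only on faults, and may be evicted whenever a request
is served. The cost $A(\sigma)$ of an algorithm $A$ on a sequence $\sigma$ is
its number of faults. An \emph{online} algorithm serves each request before it
sees the next one.

When an online algorithm is compared with the offline optimum on a worst-case
sequence, the best ratio is $k$ for deterministic algorithms \cite{ST85} and
$\Theta(\log k)$ for randomized ones \cite{FKLMSY91}. The randomized lower bound
holds even for independent uniform requests, on which all sensible online
algorithms perform equally well. It therefore says little about which online
algorithm to use.

Karlin, Phillips and Raghavan \cite{KPR00} proposed a different comparison. The
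requests $\sigma=X_1,\dots,X_T$ are generated by a Markov chain $M$ whose states
are the pages. The chain, including its initial distribution, is arbitrary. The
benchmark is the \emph{online optimum}
\[
  \opt(M,k,T)=\min_B \E[B(\sigma)],
\]
where $B$ ranges over all online algorithms, which may be tailored to $M$ and to
$T$. There are polynomial-time algorithms that are given $M$ and come within a
constant factor of the online optimum \cite{KPR00,LPR99,PV25}.

\subsection{Universal Algorithms}

The need to be given $M$ is a serious restriction, for two reasons.
\begin{itemize}
\item The transition matrix of a program is not available when the program
starts. It can be estimated from the requests, but the program may terminate, or
move on to other pages, long before the estimate is accurate.
\item The matrix has $n^2$ entries, and $n$ is usually far larger than the cache.
\end{itemize}
It is natural to ask whether one algorithm can be nearly optimal for all chains
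at once.

\begin{definition}
An online algorithm $A$ is \emph{universal} if it is given neither the source of
the requests nor their number. It is \emph{strictly $r$-competitive} on Markov
chains if $\E[A(\sigma)]\le r\cdot\opt(M,k,T)$ for every $M$ and every $T$.
\end{definition}

The definition has no additive term, so the faults made while learning are
counted. They can be the main part of the cost. During its first $k$ passes over
a set of $k+1$ pages, the online optimum may fault only $O(k)$ times, while
random marking may fault $\Omega(k\log k)$ times. The earlier algorithms for
unknown chains \cite{PS10,PV25,CT26} either use a separate training sample or
are analyzed in the limit, with the chain held fixed. As far as we know, no
strict ratio better than $O(\log k)$ was known for a universal algorithm.

We settle the question with a randomized algorithm, called \fmark, that has the
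following properties.
\begin{enumerate}
\item \emph{It is universal and strictly $O(1)$-competitive on Markov chains}
(Theorem~\ref{thm:main}). The constant is independent of $k$, $n$, $M$ and $T$.
\item \emph{It is small and fast.} It stores $O(k\log n)$ bits and performs
$O(1)$ amortized dictionary operations per request
(Section~\ref{sec:implementation}). The constant-competitive algorithms of
\cite{KPR00,LPR99} need the whole matrix.
\item \emph{It does not estimate transition probabilities.} It is a variant of
random marking that uses slightly shortened phases, and prefers to keep the pages
that have appeared in many of them.
\end{enumerate}
The reason that so little information suffices is a structural property of
Markov chains (Lemma~\ref{lem:key}). While the requests stay within about $8k/7$
pages, no online algorithm does much better than one that keeps a \emph{fixed}
set of $k$ pages and pays once per shortened phase for each other page requested.

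Our constant is large, and we have not tried to optimize it. When the chain is
known, or when the cost of learning it is ignored, the algorithms cited above
have much smaller constants.

\subsection{Beyond a Single Chain}

In Section~\ref{sec:other} we examine how far the result extends. If the
transition matrix changes $m$ times, the cost of \fmark\ is $O(\opt+mk)$. The
algorithm can also be made $O(\log k)$-competitive against the offline optimum on
every sequence, at the loss of a constant factor on Markov chains.

Two other extensions are impossible. If each request may depend on the previous
\emph{two} requests, the strict ratio of every universal algorithm is
$\Omega(\log k)$, even with $k+1$ pages. The same bound holds for first-order
chains when pages have different fetching costs. In both cases the bound matches
the $O(\log k)$ ratio that is achievable on arbitrary sequences
\cite{FKLMSY91,BBN12}.

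\subsection{Related Work}

Aho, Denning and Ullman \cite{ADU71} showed that for independent requests from a
known distribution it is optimal to evict the least probable page. Kumar, Levin,
Naor and Panigrahi \cite{KLNP26} study independent requests from an unknown
distribution. They show that ``Least Frequently Used'' is competitive with the
policy that keeps the most probable pages, up to an additive $O(k\mathcal H)$,
where $\mathcal H=O(\log k)$ is an entropy parameter of the distribution.

Karlin, Phillips and Raghavan \cite{KPR00} gave the first constant-competitive
algorithm for a known chain. It is based on commute times. Our lower bound on the
online optimum is of a related kind: it uses the probability of visiting a page
between two visits to another, which in an irreducible chain is determined by
their commute time and the stationary distribution. Lund, Phillips and Reingold
\cite{LPR99} gave the dominating distribution algorithm and proved that it is
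$4$-competitive. Pabbaraju and Vakilian \cite{PV25} improved the bound to $2$,
and Vakilian \cite{Vak26} showed that this analysis is tight.

Pandurangan and Szpankowski \cite{PS10} gave a universal algorithm for mixing
sources. Its ratio is $4+o(1)$, where the error term vanishes as the observed
history of a fixed source grows. Pabbaraju and Vakilian \cite{PV25} obtain a
ratio close to $2$ on a fresh sequence, after training on a sample of length
quadratic in $n$. Coester and Tudose \cite{CT26} learn, for any metrical task
system driven by an irreducible chain, a policy whose long-run cost per step is
within $\varepsilon$ of the optimum. Their training sample grows with the number
of configurations, which is $\binom nk$ for paging.

The ingredients of \fmark\ are known. Phases and random eviction of unmarked
pages are due to Fiat \emph{et al.}\ \cite{FKLMSY91}. Robinson and Devarakonda
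\cite{RD90} proposed, as a heuristic, frequency counts that ignore closely spaced
repetitions. Starting a counter by a coin toss is the ``sample and hold'' rule of
Estan and Varghese \cite{EV02}. We analyze this rule as an instance of following
the perturbed leader, by the argument of Kalai and Vempala \cite{KV05}; see
\cite{BBS20} for another use of that method in caching. Our lower bound for
weighted pages uses rapidly increasing weights and nested time scales, as do the
lower bounds of Karloff, Rabani and Ravid \cite{KRR94} and of Antoniadis
\emph{et al.}\ \cite{ACEPS23}.

\section{Preliminaries}\label{sec:prelim}

Throughout, let
\[
  d=\lfloor k/7\rfloor,\qquad b=k-d .
\]
Thus $k/7<d+1$, $b\ge 6k/7$, and $k+d=b+2d$. We partition the request sequence at
two levels.

\begin{definition}[Blocks]
The sequence is cut greedily, from left to right, into maximal segments that
contain at most $b$ distinct pages. These segments are the \emph{blocks}. Every
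block but the last contains exactly $b$ distinct pages.
\end{definition}

\begin{definition}[Static cost]
Let $P_1,\dots,P_J$ be the sets of pages requested in $J$ consecutive blocks. The
\emph{count} of a page is the number of these sets that contain it. The
\emph{static cost} of the blocks is
\[
  W=\min_{|S|\le k}\ \sum_{j=1}^J |P_j\setminus S| ,
\]
that is, the sum of all the counts except the $k$ largest.
\end{definition}

\begin{definition}[Epochs]
A run of consecutive blocks is \emph{wide} if it contains more than $k+d$
distinct pages, and \emph{heavy} if its static cost is at least $28k$. It is
\emph{closed} if it is wide or heavy. The blocks are grouped, from left to right,
into \emph{epochs}. An epoch ends with the first block that makes it closed, or
at the end of the sequence.
\end{definition}

Both partitions depend only on the requests. Whether time $t$ opens a new block
or a new epoch is determined by $X_1,\dots,X_t$. We write $W_i$ for the static
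cost of the $i$th epoch, $n_i$ for its number of distinct pages, and $\nu$ for
the number of closed epochs. Every epoch but the last is closed. An epoch is
\emph{full} if $n_i\ge b$. An epoch that is not full has $W_i=0$.

\begin{proposition}\label{prop:epochs}
For every sequence $\sigma$ and every algorithm $B$:
\begin{enumerate}
\item $n_i\le 2k$ and $W_i\le 29k$ for all $i$.
\item $\sum_i n_i\le B(\sigma)+k\nu$.
\item $k\nu\le 7B(\sigma)+\frac1{28}\sum_i W_i$.
\item The number of full epochs is at most $\nu+7B(\sigma)/(6k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
An epoch without its last block is not closed, and one block adds at most $b$ to
the number of pages and to the static cost. This gives (1). The algorithm $B$
faults at least $n_1$ times in the first epoch, and at least $n_i-k$ times in
each of the at most $\nu$ later ones. This gives (2). In a wide epoch $B$ faults
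at least $d+1>k/7$ times, and there are at most $\sum_i W_i/(28k)$ heavy epochs.
This gives (3). Finally, at most one epoch is not closed, and if it is full then
$B(\sigma)\ge b\ge 6k/7$. This gives (4).
\end{proof}

\section{The Algorithm}\label{sec:alg}

\paragraph{Algorithm \fmark$(k)$.}
The algorithm keeps track of the blocks and epochs. When a request opens a new
block, the updates below are made before the request is served.

\begin{description}
\item[Marks:] A page is \emph{marked} if it has been requested in the current
block.
\item[Scores:] At the start of an epoch all scores are $0$. At the end of a
block, consider each page requested in it. If its score is positive, increase it
by $1$. If its score is $0$, toss a fair coin, and on heads set it to $1$.
\item[Favorites:] The \emph{favorites} are the $k$ pages with the largest
positive scores, or all pages with positive scores if there are fewer than $k$.
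Ties are broken by page address. The favorites do not change during a block.
\item[Evictions:] On a fault with a full cache, evict an unmarked page that is
not a favorite. If there is no such page in the cache, evict an unmarked page
chosen uniformly at random. We call the latter a \emph{random eviction}.
\end{description}
At a fault at most $b-1<k$ cached pages are marked, so an unmarked page is always
available.

\subsection*{Competitive Analysis}

We first show that, on an arbitrary request sequence, the expected cost of
\fmark\ in the $i$th epoch is at most $16(W_i+n_i)$. We then compare the static
costs with the online optimum. Only this last step uses the Markov property.

Fix a request sequence and an epoch, and let $P_1,\dots,P_J$ be the page sets of
its blocks. Let $S_j$ be the set of favorites during block $j$, so that
$S_1=\emptyset$. Let $S_{J+1}$ be the set that would result from one more update
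after block $J$. Put $g_j=|P_j\setminus S_j|$. The sets $S_j$ depend only on the
requests and on the coins used for the scores.

\paragraph{Random evictions.}
Since a block has only about $6k/7$ pages, a page that is evicted at random has a
constant probability of not being needed again in the block.

\begin{lemma}\label{lem:evict}
Given the coins used for the scores, the expected number of faults of \fmark\ in
the epoch is at most $8\sum_{j} g_j$.
\end{lemma}
\begin{proof}
Marked pages are never evicted, so block $j$ has at most $g_j$ faults on pages
outside $S_j$.

Consider a fault on a favorite $p$. The page $p$ joined the favorites at the end
of some earlier block of the epoch and has been a favorite ever since. Scores do
not decrease during an epoch, so $p$ could join only through an increase in its
own score. Hence $p$ was requested in that block and was in the cache at its end.
The latest eviction of $p$ therefore took place while $p$ was a favorite, and was
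a random eviction. Different faults correspond to different evictions. It remains
to show that block $j$ has at most $7g_j$ random evictions in expectation.

Call a random eviction \emph{lasting} if the evicted page is not requested in the
rest of the block. Suppose that a random eviction is caused by the $h$th distinct
page of the block. The evicted page is uniform among $k-h+1$ unmarked pages, of
which at most $b-h$ are requested later in the block. Conditioned on the past,
the eviction is thus lasting with probability at least
\[
  \frac{k-b+1}{k-h+1}\ \ge\ \frac{d+1}{k}\ >\ \frac17 .
\]
On the other hand, from the first random eviction to the end of the block, the
cache is full and holds no unmarked page outside $S_j$. At the end of the block
it therefore holds at most $g_j$ pages outside $S_j$, and at most $g_j$ pages of
$S_j$ are missing from it. Lasting evictions remove distinct pages of $S_j$, so
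there are at most $g_j$ of them. The claim follows.
\end{proof}

\paragraph{Choice of favorites.}
The coin tosses make the favorites nearly as good as the best fixed set.

\begin{lemma}\label{lem:leader}
If the epoch is the $i$th, then $\E\sum_j g_j\le 2(W_i+n_i)$.
\end{lemma}
\begin{proof}
Let $c_j(p)$ be the count of $p$ in the first $j$ blocks. Let $Z_p$ be the number
of tails before the first head in the sequence of coins reserved for $p$. The
$Z_p$ are independent, $\Pr[Z_p\ge z]=2^{-z}$ for integers $z\ge0$, and
$\E Z_p=1$. The score of $p$ after $j$ blocks is
$s_j(p)=\max\{c_j(p)-Z_p,0\}$.

We first claim that for $p\in P_j$,
\begin{equation}\label{eq:stable}
  \Pr[p\notin S_j]\le 2\Pr[p\notin S_{j+1}].
\end{equation}
Condition on $Z_q$ for all $q\ne p$, and put $c=c_{j-1}(p)$. There is an integer
$\theta\ge0$, determined by the scores $s_{j-1}(q)$ for $q\neq p$, such that
$p\notin S_j$ if and only if $s_{j-1}(p)\le\theta$, that is, $Z_p\ge c-\theta$.
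If $Z_p\ge c+1-\theta$ then $s_j(p)\le\theta$, and since the other scores have
not decreased, $p\notin S_{j+1}$. Now \eqref{eq:stable} follows from
$\Pr[Z_p\ge z]\le2\Pr[Z_p\ge z+1]$, which holds for every integer $z$.

Next, let $P'_j\subseteq P_j$ be the set of pages whose score increases after
block $j$, and define
\[
  \Phi_j=\min_{|S|\le k}\sum_{p\notin S}s_j(p)=\sum_{p\notin S_{j+1}}s_j(p).
\]
Then
\[
  \Phi_j=\sum_{p\notin S_{j+1}}s_{j-1}(p)+|P'_j\setminus S_{j+1}|
  \ \ge\ \Phi_{j-1}+|P'_j\setminus S_{j+1}| .
\]
We have $\Phi_0=0$, and $\Phi_J\le W_i$ because scores are at most counts. A page
$p$ belongs to $P_j\setminus P'_j$ for at most $Z_p$ values of $j$. Hence
\[
  \sum_j|P_j\setminus S_{j+1}|\le W_i+\sum_{p}Z_p ,
\]
where $p$ ranges over the $n_i$ pages of the epoch. Take expectations and apply
\eqref{eq:stable}.
\end{proof}

By Lemmas~\ref{lem:evict} and~\ref{lem:leader}, for every fixed sequence
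$\sigma$,
\begin{equation}\label{eq:pathwise}
  \E[\fmark(\sigma)]\le 16\sum_i (W_i+n_i).
\end{equation}

\paragraph{The static cost.}
On an arbitrary sequence the static cost of an epoch can be far larger than the
optimal cost. The following lemma, proved in Section~\ref{sec:key}, says that
this does not happen for a Markov chain.

\begin{lemma}\label{lem:key}
Fix $t_0\le T$ and requests $X_1,\dots,X_{t_0}$ such that the $b$th distinct page
of some epoch first appears in that epoch at time $t_0$. Suppose that the
subsequent requests, up to time $T$, are generated by a Markov chain started at
$X_{t_0}$. Let $W$ be the static cost of the epoch, and let $B'$ be the number of
faults that an online algorithm $B$ makes during it. Then
\[
  \E[W]\le 5\,\E[B']+14k .
\]
\end{lemma}

Let $\sigma$ be generated by $M$, and let $B$ attain $\beta=\opt(M,k,T)$. Put
$\omega=\E\sum_iW_i$, which is finite since $T$ is. Apply Lemma~\ref{lem:key} to
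each full epoch, conditioned on the requests up to the time at which it becomes
full, and sum over the epochs. Using parts (4) and (3) of
Proposition~\ref{prop:epochs}, we get
\begin{equation}\label{eq:omega}
  \omega\ \le\ 5\beta+14\Bigl(k\,\E\nu+\frac76\beta\Bigr)
  \ \le\ 5\beta+14\Bigl(7\beta+\frac{\omega}{28}+\frac76\beta\Bigr)
  \ \le\ 120\beta+\frac\omega2 .
\end{equation}
So $\omega\le240\beta$. Part (3) now gives $k\,\E\nu\le16\beta$, and part (2)
gives $\E\sum_in_i\le17\beta$. Substituting in \eqref{eq:pathwise}, we obtain our
main result.

\begin{theorem}\label{thm:main}
For every cache size $k$, every Markov chain $M$ and every $T$,
\[
  \E[\fmark(\sigma)]\le 4112\cdot\opt(M,k,T).
\]
\end{theorem}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Section~\ref{sec:informal} explains the idea, Section~\ref{sec:notation} fixes
the notation, and Section~\ref{sec:proof} contains the proof.

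\subsection{Informal Exposition}\label{sec:informal}

Fix a page $\ell$ and cut the sequence at the requests for $\ell$. The resulting
\emph{excursions} are independent and identically distributed. At the start of an
excursion an online algorithm holds some $k$ pages, and it must load every other
page that the excursion visits. Nothing it has seen helps it to choose these $k$
pages. Its expected cost is therefore at least that of a fixed set $S^*$ which
pays once per \emph{excursion} for each page outside it.

The static cost pays once per \emph{block}. The two quantities are comparable if
an excursion, from any point in it, lasts only $O(1)$ more blocks in expectation.
So we need a \emph{landmark}: a page $\ell$ that the chain cannot avoid for many
blocks.

In general there is no landmark. The chain may have two large disjoint clusters
and stay in each for a very long time. But until an epoch becomes wide, any two
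of its blocks share most of their pages. By averaging, there is then a page
$\ell$ that is reached quickly from many starting pages, and every block contains
one of these starting pages. Each block thus gives the chain a new chance to reach
$\ell$. The landmark depends on the chain, but it appears only in the analysis.

\subsection{Preliminaries}\label{sec:notation}

By conditioning on its coins, we may assume that $B$ is deterministic. Let the
chain continue forever after time $T$. The blocks and epochs of $\sigma$ are
those of the infinite sequence, cut at time $T$.

Let $\tau$ be the first time of the epoch, and let $U$ be the set of the $b$
pages requested in $[\tau,t_0]$. Let $\rho$ be the first time $t>t_0$ at which one
of the following holds:
\begin{enumerate}
\item $t=T+1$;
\item $t$ opens the next epoch;
\item more than $k+d$ distinct pages are requested in $[\tau,t]$.
\end{enumerate}
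The event $t<\rho$ is determined by $X_1,\dots,X_t$. At most $k+d=b+2d$ distinct
pages are requested in $[\tau,\rho)$, and so
\begin{equation}\label{eq:narrow}
  \text{at most $2d$ pages outside $U$ are requested in $[\tau,\rho)$.}
\end{equation}
If case (3) holds at a time $\rho$ in the epoch, then the block containing $\rho$
is the last block of the epoch. Hence every request of the epoch, up to time $T$,
that is outside $[t_0,\rho)$ lies in its first block or in its last block.

\begin{definition}
An infinite sequence of pages \emph{avoids} a page $\ell\in U$ if it contains at
least $b$ distinct pages, and the set $F$ of its first $b$ distinct pages
satisfies $|F\setminus U|\le2d$ and $\ell\notin F$. A page $s\in U$ is
\emph{good} for $\ell$ if the trajectory of the chain started at $s$ (including
$s$ itself) avoids $\ell$ with probability at most $1/2$.
\end{definition}

\subsection{The Proof}\label{sec:proof}

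\subsubsection*{The Landmark}

\begin{lemma}\label{lem:landmark}
There is a page $\ell\in U$ such that every set of $b$ pages, of which at most
$2d$ are outside $U$, contains a page that is good for $\ell$.
\end{lemma}
\begin{proof}
Let $a(s,\ell)$ be the probability that the chain started at $s$ avoids $\ell$.
Since $|F|=|U|$, we have $|U\setminus F|=|F\setminus U|$, so no sequence avoids
more than $2d$ pages. Hence $\sum_{\ell\in U}a(s,\ell)\le2d$ for every $s$.
Averaging over $s\in U$, we find $\ell\in U$ with $\sum_{s\in U}a(s,\ell)\le2d$.

If $d=0$, all pages of $U$ are good for $\ell$, and the only set to be considered
is $U$. If $d\ge1$, fewer than $4d$ pages of $U$ are not good for $\ell$, while a
set as in the statement contains at least $b-2d=k-3d\ge4d$ pages of $U$.
\end{proof}

Fix such a page $\ell$. It depends only on the chain and on the fixed requests
$X_1,\dots,X_{t_0}$. For $t_0\le t<\rho$, let $t^+$ be the smaller of $\rho$ and
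the first time after $t$ at which $\ell$ is requested. Let $Y_t$ be the number of
blocks that meet the interval $[t,t^+)$.

\begin{lemma}\label{lem:short}
On the event $t_0\le t<\rho$ we have $\E[Y_t\mid X_1,\dots,X_t]\le5$.
\end{lemma}
\begin{proof}
Condition on $X_1,\dots,X_t$, and number the blocks so that $t$ is in block $1$.
For $y\ge2$, the event $Y_t\ge y$ says that block $y$ begins before $t^+$.

Fix an integer $m\ge0$. Let $u$ be the first time in block $2m+2$ at which a page
that is good for $\ell$ is requested, and let $u=\infty$ if there is no such
time. Then $u$ is a stopping time, and when it is finite the event $Y_t\ge2m+2$
is determined by $X_1,\dots,X_u$.

Suppose that $Y_t\ge2m+4$. Then blocks $2m+2$ and $2m+3$ lie inside $(t,t^+)$,
and each has exactly $b$ distinct pages. By \eqref{eq:narrow} and
Lemma~\ref{lem:landmark}, $u$ is finite. The first $b$ distinct pages of
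$X_u,X_{u+1},\dots$ have all appeared by the end of block $2m+3$, and hence
before $t^+$. None of them is $\ell$, and by \eqref{eq:narrow} at most $2d$ of
them are outside $U$. So $X_u,X_{u+1},\dots$ avoids $\ell$. Since $X_u$ is good,
the strong Markov property gives
\[
  \Pr[Y_t\ge2m+4]\le\tfrac12\Pr[Y_t\ge2m+2].
\]
It follows that $\Pr[Y_t\ge2m+3]\le\Pr[Y_t\ge2m+2]\le2^{-m}$ for all $m\ge0$, and
so $\E Y_t\le1+2\sum_{m\ge0}2^{-m}=5$.
\end{proof}

\subsubsection*{The Lower Bound on the Online Cost}

For a time $t\ge t_0$ with $X_t=\ell$, consider the requests of the infinite
sequence from time $t$ up to, and not including, the next request for $\ell$. If
there is no next request, consider all requests from time $t$ on. Let $E_t$ be
the set of the first $k+d$ distinct pages among them, or of all of them if there
are fewer. By the Markov property, the conditional probability
\[
  f(p)=\Pr[p\in E_t\mid X_1,\dots,X_t]
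\]
depends only on $p$. Let $S^*$ be a set of at most $k$ pages that maximizes
$\sum_{p\in S^*}f(p)$, and let $R=\{t\in[t_0,\rho):X_t=\ell\}$.

\begin{lemma}\label{lem:excursion}
$\displaystyle \E\sum_{t\in R}|E_t\setminus S^*|\le\E[B']+k+d$.
\end{lemma}
\begin{proof}
Let $C_t$ be the cache of $B$ after it serves request $t$. Both $C_t$ and the
event $t\in R$ are determined by $X_1,\dots,X_t$. On this event, since
$|C_t|\le k$,
\[
  \E\bigl[\,|E_t\setminus S^*|\ \big|\ X_1,\dots,X_t\bigr]
  =\sum_{p\notin S^*}f(p)\le\sum_{p\notin C_t}f(p)
  =\E\bigl[\,|E_t\setminus C_t|\ \big|\ X_1,\dots,X_t\bigr].
\]
Summing over $t\le T$ gives
$\E\sum_{t\in R}|E_t\setminus S^*|\le\E\sum_{t\in R}|E_t\setminus C_t|$.

If $t\in R$ is not the last element of $R$, then every page of
$E_t\setminus C_t$ is requested in $(t,t^+)$, and $B$ faults on it there. These
intervals are disjoint and lie in the epoch. The last element of $R$ contributes
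at most $k+d$. So $\sum_{t\in R}|E_t\setminus C_t|\le B'+k+d$.
\end{proof}

\subsubsection*{The Upper Bound on the Static Cost}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Cut the interval $[t_0,\rho)$ just before each time in $R$. This gives one piece
$[t,t^+)$ for each $t\in R$, and at most one initial piece in which $\ell$ is not
requested. Every piece has at most $k+d$ distinct pages. In particular, the pages
of the piece that starts at $t\in R$ all belong to $E_t$.

Call a time $t\in[t_0,\rho)$ \emph{charged} if $X_t\notin S^*$ and $t$ is the
first request for $X_t$ in its piece. The number of charged times is at most
$k+d+\sum_{t\in R}|E_t\setminus S^*|$. By Lemma~\ref{lem:excursion}, its
expectation is at most $\E[B']+2(k+d)$.

We bound $W$ by taking $S=S^*$ in its definition. The first and the last block of
the epoch contribute at most $2b$. Any other contribution comes from a block and a
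page $p\notin S^*$ that is requested in the block at some time $u\in[t_0,\rho)$.
Let $t$ be the first request for $p$ in the piece that contains $u$. Then $t$ is
charged, $X_t=p$, and $u\in[t,t^+)$, so the block is one of those counted by
$Y_t$. Therefore
\[
  W\le2b+\sum_{t\text{ charged}}Y_t .
\]
Whether $t$ is charged is determined by $X_1,\dots,X_t$. By Lemma~\ref{lem:short},
\[
  \E[W]\le2b+5\bigl(\E[B']+2(k+d)\bigr)=5\,\E[B']+12k+8d\le5\,\E[B']+14k .
  \qedhere
\]
\end{proof}

\section{Other Request Sources}\label{sec:other}

For any random source of requests, $\opt$ denotes the least expected cost of an
online algorithm that is tailored to the source and to the horizon $T$.

\subsection{Chains that Change}

Suppose that $X_{t+1}$ is drawn from row $X_t$ of a transition matrix $M_t$,
where $M_1,M_2,\dots$ is a fixed sequence. Call $t$ a \emph{change time} if
$M_t\ne M_{t-1}$.

\begin{theorem}\label{thm:change}
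If there are at most $m$ change times, then $\E[\fmark(\sigma)]=O(\opt+mk)$.
\end{theorem}
\begin{proof}
Consider an epoch that becomes full at time $t_0$. Let $T'$ be the smaller of $T$
and the first change time after $t_0$. The requests from $t_0$ to $T'$ follow the
single matrix $M_{t_0}$, so Lemma~\ref{lem:key} applies to the epoch cut at time
$T'$. The cut affects the static cost only if the epoch contains a change time.
There are at most $m$ such epochs, and each has static cost at most $29k$. So
\eqref{eq:omega} holds with $29mk$ added to each bound, and
$\omega\le240\beta+58mk$. Inequality \eqref{eq:pathwise} and
Proposition~\ref{prop:epochs} hold for every sequence, and the theorem follows as
before.
\end{proof}

\subsection{Arbitrary Sequences}

The random marking algorithm \rmark\ of Fiat \emph{et al.}\ \cite{FKLMSY91} uses
$O(k\log n)$ bits. On every sequence, its expected cost from an empty cache is at
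most $2H_k$ times the offline optimum, where $H_k=\sum_{i\le k}1/i$. We combine it
with \fmark\ by a method from the same paper.

\begin{theorem}\label{thm:robust}
There is a universal algorithm that is strictly $O(1)$-competitive on Markov
chains, and whose expected cost on every sequence is at most $6H_k$ times the
offline optimum.
\end{theorem}
\begin{proof}
Simulate \fmark\ and \rmark, and let them serve each request first. Suppose that
we fault with a full cache. If this is an odd-numbered fault, evict a page that is
not in the cache of \fmark. If it is even-numbered, evict a page that is not in
the cache of \rmark. Such a page exists because both simulated caches contain the
requested page.

Consider the number of pages that are in the cache of \fmark\ and not in ours. It
starts at $0$ and grows by at most $1$ at each fault of \fmark. It drops by $1$ at
each of our odd faults and does not grow at our even faults. So we have at most
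$\fmark(\sigma)$ odd faults. In the same way, we have at most $\rmark(\sigma)$
even faults. Our cost is thus at most $2\,\fmark(\sigma)$, and at most
$2\,\rmark(\sigma)+1\le3\,\rmark(\sigma)$ when $\sigma$ is not empty.
\end{proof}

\subsection{Impossibility Results}

In a \emph{second-order} chain, the distribution of $X_{t+1}$ is determined by the
pair $(X_{t-1},X_t)$. Such a chain can pass through a page without forgetting its
past, so the excursions of Section~\ref{sec:key} need not be independent. The
next theorem shows that this obstacle is real. In this section $k$ is assumed to
be sufficiently large.

\begin{theorem}\label{thm:second}
For every universal algorithm $A$ there are a second-order chain on $k+1$ pages
and a horizon $T$ such that $\E[A(\sigma)]=\Omega(\log k)\cdot\opt$.
\end{theorem}
\begin{proof}
Let $s=\lceil(k+1)/3\rceil$. Divide the $k+1$ pages into $s$ \emph{separators}
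$a_0,\dots,a_{s-1}$, indexed modulo $s$, and $s$ groups $D_0,\dots,D_{s-1}$ of one
or two pages each. At most two groups have a single page. Let $Q$ be the union of
the two-page groups, and let $L=\lfloor\log_2|Q|\rfloor=\Theta(\log k)$.

The sequence has stages $r=0,\dots,s-1$, and stage $r$ has a \emph{secret} page
$q_r\in Q$. The stage consists of \emph{sweeps} of the form
\[
  a_r,\ y_0,\ a_{r+1},\ y_1,\ \dots,\ a_{r+s-1},\ y_{s-1},
\]
where each $y_j$ is drawn independently and uniformly from
$D_j\setminus\{q_r\}$. After each sweep the stage ends with probability $1/L$,
except that the last stage never ends. Any two consecutive requests are a
separator and a page of some group, and their indices determine the stage and the
position in the sweep. So for fixed secrets this is a second-order chain.

An algorithm that knows the secrets can evict $q_r$ whenever it must evict in
stage $r$. It then evicts at most once per stage, so $\opt\le k+s\le2k$ for every
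$T$.

Now choose the secrets independently and uniformly from $Q$, and fix the coins of
$A$. Consider a stage $r$ and an index $1\le i\le L$. The stage has at least $i$
sweeps with probability at least $(1-1/L)^{L-1}\ge1/e$, independently of the
secrets and of the draws of the $y_j$. Condition on this event and on the earlier
stages. Let $h$ be the first page that is missing from the cache of $A$ just
before sweep $i$. It is a function of the first $i-1$ sweeps of the stage.

Let $\Pr_0$ be the distribution of these sweeps when each $y_j$ is uniform in
$D_j$. Given $q_r=q$, the probability of any outcome is at most $2^{i-1}$ times
its probability under $\Pr_0$. Hence
\[
  \Pr[h=q_r]\le\frac1{|Q|}\sum_{q\in Q}2^{i-1}{\Pr}_0[h=q]
  \le\frac{2^{i-1}}{|Q|}\le\frac12 .
\]
If $h\ne q_r$, then $h$ is requested in sweep $i$ with probability at least
$1/2$, and $A$ faults on it. So $A$ has at least $L/(4e)$ expected faults in each
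stage. By monotone convergence, there is a $T$ for which its expected cost is at
least $sL/(8e)=\Omega(k\log k)$. This bound holds for some fixed choice of the
secrets.
\end{proof}

In \emph{weighted paging} each page has a positive weight, known to all
algorithms, and a fault costs the weight of the page. Here a first-order chain can
remember its past at little cost, by encoding it in the names of light pages.

\begin{theorem}\label{thm:weighted}
For every universal algorithm $A$ for weighted paging there are a set of weighted
pages, a first-order Markov chain on it and a horizon $T$ such that
$\E[A(\sigma)]=\Omega(\log k)\cdot\opt$.
\end{theorem}
\begin{proof}
Let $\Lambda=k^2$ and $\theta_j=(2\Lambda)^j$. The integers $T$ and $N$ are chosen
below. The pages form a tree, with a root at level $k$ and leaves at level $0$. A
page $p$ at level $j\ge1$ has children $(p,i,h)$ at level $j-1$, for
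$1\le i\le N$ and $1\le h\le T$. A page at level $j$ has weight
$w_j=\theta_j/(2\Lambda)$, so $w_j=\theta_{j-1}$ for $j\ge1$. There is also a
\emph{final} page, of weight $w_0$.

\paragraph{The chain.}
Draw a table of independent integers $G(p,i)\ge1$ with $\Pr[G(p,i)=g]=2^{-g}$. We
define a \emph{run} of a page $p$ recursively. A run of a leaf is a single request
for it, called a \emph{tick}. A run of any other page $p$ repeats the following
steps.
\begin{enumerate}
\item Request $p$.
\item Draw a uniform \emph{label} $i\in\{1,\dots,N\}$, and perform runs of
$(p,i,1),\dots,(p,i,G(p,i))$ in this order. These runs form a \emph{gap} of $p$,
of \emph{length} $G(p,i)$.
\item Stop with probability $1/\Lambda$.
\end{enumerate}
The request sequence is a run of the root, followed by the final page forever.
Table entries above $T$ are replaced by $T$, which does not affect the first $T$
requests. For a fixed table this is a first-order chain. Indeed, a request for an
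internal page $p$ is followed by $(p,i,1)$ for a uniform $i$, and the name of a
leaf determines the current position in the gaps of all its ancestors.

We analyze an \emph{ideal} process, in which the length is drawn afresh, without
truncation, for every gap. The real process with a random table and the ideal
process can be coupled so that they agree for $T$ requests, unless a label is
repeated. This happens with probability at most $T^2/N$. In the ideal process a
run at level $j$ has $\theta_j$ ticks in expectation. Choose $T$ so that the first
$T$ requests contain at least $\theta_k/2$ ticks in expectation. This choice does
not depend on $N$. Then choose $N\ge w_kT^3$, so that the expected cost of any
algorithm changes by at most $1$ between the two processes.

\paragraph{The cost of $A$.}
In the ideal process, a gap ends after each of its runs with probability $1/2$,
independently of all earlier requests. We claim that, given the requests up to
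time $t$, the expected number of ticks from time $t$ on is at most $\theta_j$ in
the current run at level $j$, and at most $2\theta_{j-1}$ in the current gap at
level $j$. This follows by induction on $j$. The rest of a gap consists of the
rest of a run and, in expectation, one more run. The rest of a run consists of at
most one gap or part of a gap and, in expectation, $\Lambda-1$ more gaps.

After a tick is served, one of its $k$ ancestors is missing from the cache. That
ancestor was requested just before its current gap, so it was evicted during this
gap. Charge the tick to that eviction. By the claim, an eviction of a page at
level $j$ is charged at most $2\theta_{j-1}=2w_j$ ticks in expectation. The total
weight evicted is at most the total weight loaded. So the expected cost of $A$ on
the first $T$ requests is at least $\theta_k/4$.

\paragraph{The cost of an algorithm that knows the table.}
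Let $\gamma=\lfloor\frac12\log_2k\rfloor$, and call a gap \emph{long} if its
length is at least $\gamma$. A gap is long with probability
$2^{1-\gamma}\ge k^{-1/2}$. An algorithm $B$ that knows the table learns the length
of a gap from the first request in it. In the ideal process we give it this
information. On a request for $x$, the algorithm $B$ evicts all pages other than
$x$ and its ancestors. If $x$ is a leaf and all its $k$ ancestors are in the
cache, $B$ also evicts the highest ancestor whose current gap is long, or the
parent of $x$ if there is none.

Apart from loading the final page, $B$ has three kinds of cost.
\begin{enumerate}
\item Faults at the first request of a run. There are $\theta_k/\theta_j$ runs at
level $j$ in expectation, so these cost at most
$(k+1)\theta_k/(2\Lambda)\le\theta_k/k$.
\item Reloading a page that was evicted in a long gap. Such a gap is contained in
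no other long gap, so these gaps are disjoint. Given its length and the lengths of
the gaps that contain it, a long gap at level $j$ has at least
$\gamma\theta_{j-1}=\gamma w_j$ ticks in expectation. These reloads thus cost at
most $\theta_k/\gamma$.
\item Reloading a page at level $1$, of weight $1$, that was evicted at a tick
lying in no long gap. If $G$ denotes the length of a gap, the expected number of
such ticks is
\[
  \bigl(\Lambda\,\E[G\cdot\mathbf 1_{G<\gamma}]\bigr)^k
  \le\bigl(\Lambda(2-k^{-1/2})\bigr)^k\le\theta_k\,e^{-\sqrt k/2}.
\]
\end{enumerate}
So the expected cost of $B$ is $O(\theta_k/\log k)$.

In the real process, averaged over the table, $A$ therefore pays at least
$\theta_k/4-1$ and $B$ pays $O(\theta_k/\log k)$. For some fixed table the ratio
of their expected costs is $\Omega(\log k)$.
\end{proof}

\section{Implementation}\label{sec:implementation}

By Proposition~\ref{prop:epochs} an epoch has at most $2k$ distinct pages.
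\fmark\ keeps one record for each of them and for each cached page. A record holds
the address, the count, the score and a constant number of flags.

Counts and scores can be capped at $28k$ without changing the behavior of the
algorithm. If more than $k$ counts reach the cap, the epoch is heavy by both the
true and the capped counts. Otherwise the cap affects only counts among the $k$
largest, and does not change the static cost. In that case at most $k$ scores
reach the cap, since scores are at most counts, and the pages with these scores
are favorites in any event. We may assume that $n>k$, so the total memory is
$O(k\log n)$ bits. The same bound holds for the algorithm of
Theorem~\ref{thm:robust}.

At the end of a block, the static cost and the new favorites are found by
linear-time selection in $O(k)$ steps. The unmarked cached pages are then placed
in two arrays, one for the favorites and one for the rest. Marking a page, or
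choosing a page to evict, takes $O(1)$ steps and at most one random index. Every
block but the last has at least $6k/7$ requests, so the amortized work per request
is $O(1)$ dictionary and word operations.

\section{Concluding Remarks}

Knowing the Markov chain is worth only a constant factor in paging. The proof also
determines the online optimum itself up to a constant factor. By
\eqref{eq:pathwise} and the computation that precedes Theorem~\ref{thm:main},
\[
  \opt(M,k,T)=\Theta\Bigl(\E\sum_i(W_i+n_i)\Bigr),
\]
and the sum inside the expectation is computed from the request sequence alone.

We leave several questions open.
\begin{enumerate}
\item What is the best strict ratio of a universal algorithm? We expect it to be
far smaller than the constant in Theorem~\ref{thm:main}.
\item Is there a \emph{deterministic} universal algorithm with a constant strict
ratio?
\item Suppose that the requests are the labels of a hidden Markov chain in which
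each page labels at most $r$ states. The best strict ratio is constant for $r=1$,
and it is $\Theta(\log k)$ for $r=k+1$ by Theorem~\ref{thm:second}. Is it
$\Theta(\log r)$ in between?
\item Theorem~\ref{thm:weighted} uses $k+1$ different weights. Is a constant
ratio possible when the number of different weights is bounded?
\end{enumerate}

\end{document}
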